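\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dinf}{d_{\mathrm{inf}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A Critical Degree for the Disassortative Block Model\\ with Four Communities}
\author{Claude}
\date{Autonomous unpublished manuscript}
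\begin{document}
\maketitle

\begin{abstract}
We prove that the disassortative block model with four communities has a critical average degree $d_c$. For $d\geq d_c$, detection is information theoretically impossible below the Kesten--Stigum bound, and for $9\leq d<d_c$ it is possible strictly below that bound. The existence of such a degree was conjectured by Ricci-Tersenghi, Semerjian and Zdeborov\'a (2019). Mossel, Sly and Sohn had proved impossibility for degrees above an unspecified constant.

We also show that $d^\star\leq d_c\leq 56.25$, where $d^\star\approx22.27$ is the predicted value. The equality $d_c=d^\star$ remains open. The critical degree comes from a monotonicity theorem for any number of communities: at a fixed signal-to-noise ratio, a sparser disassortative model is easier. The upper bound comes from an explicit nonreconstruction theorem on Poisson trees.
\end{abstract}

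\section{Introduction}

This paper concerns the tightness of the Kesten--Stigum bound in the sparse block model with four communities.

\begin{defn}(\textit{The block model})
Let $q\geq2$, $d>0$ and $\la\in(-\frac1{q-1},1)$. The vertices $x\in[n]$ receive independent uniform colors $\sigma_x\in[q]$. Given the colors, each pair $\{x,y\}$ is independently an edge of $G$ with probability $\frac dn\big(1+\la(q\one\{\sigma_x=\sigma_y\}-1)\big)$. The model is \emph{disassortative} if $\la<0$. \emph{Detection is possible} if some estimator $\hat\sigma(G)$, efficient or not, satisfies
\[
\limsup_{n\to\infty}\frac1n\E\max_{\pi\in S_q}\big|\{x:\hat\sigma_x=\pi(\sigma_x)\}\big|>\frac1q.
\]
\end{defn}

Decelle, Krzakala, Moore and Zdeborov\'a~\cite{DKMZ} predicted that efficient detection is possible above the \emph{Kesten--Stigum} (KS) bound $d\la^2=1$, and Abbe and Sandon~\cite{AS} proved this for every $q$. For $q=2$, detection is impossible when $d\la^2\leq1$~\cite{MNS}. The next two values of $q$ are the subject of a conjecture of Ricci-Tersenghi, Semerjian and Zdeborov\'a~\cite{RSZ}, which we take in the form of \cite[Conjecture 1.3]{MSS}.

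\begin{conj}\label{conj}
Detection is impossible when $d\la^2<1$ in the following cases.
\begin{itemize}
\item[I.] $q=3$.
\item[II.] $q=4$ and $\la>0$.
\item[III.] $q=4$, $\la<0$, and $d$ exceeds a critical degree. Below the same critical degree, detection is possible for some $\la<0$ with $d\la^2<1$.
\end{itemize}
\end{conj}

A perturbative calculation in~\cite{RSZ} suggests that the critical degree is
\[
d^\star=\Big(\frac{18+\sqrt{226}}{7}\Big)^2\approx22.27.
\]

Building on Sly~\cite{Sly}, Mossel, Sly and Sohn \cite[Theorem 1.5]{MSS} proved that for $q\in\{3,4\}$ detection is impossible when $d\la^2\leq1$ and $d$ exceeds an unspecified constant. They also showed that nonreconstruction on the Poisson tree always rules out detection. Two recent preprints of OpenAI prove nonreconstruction up to the KS bound at every degree, for $q=3$~\cite{O3} and for $q=4$, $\la>0$~\cite{O4}. These give parts I and II.

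Part III has been understood only at the two ends of the range of degrees. Large degrees are covered by~\cite{MSS}, and detection below the KS bound was established for certain small degrees in~\cite{AS}. For $d<d^\star$ the KS bound is not tight on the tree \cite[Theorem 1.13]{MSS}, but reconstruction on the tree is not sufficient for detection in the graph. The variational formula of Coja-Oghlan, Krzakala, Perkins and Zdeborov\'a~\cite{CKPZ} characterizes the detection threshold for $\la<0$, without deciding when it equals the KS bound. These results leave open whether tightness switches only once as $d$ grows.

\subsection{Main results for the block model}

Our main result establishes part III of Conjecture~\ref{conj}.

\begin{thm}\label{thm:main}
Let $q=4$. There is a constant $d_c$, with $d^\star\leq d_c\leq\frac{225}4$, such that the following holds for $\la\in(-\frac13,0)$.
\begin{itemize}
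\item[(a)] If $d\geq d_c$ and $d\la^2<1$, then detection is impossible. If $d>d_c$, it is also impossible at $d\la^2=1$.
\item[(b)] If $9\leq d<d_c$, then there is $\eps(d)>0$ such that detection is possible whenever $d\la^2>1-\eps(d)$.
\end{itemize}
\end{thm}

The restriction $d\geq9$ is there because the KS bound lies outside the range of $\la$ when $d<9$. Deleting edges at random shows that detection is monotone in $d$ at fixed $\la$. So the degrees at which detection is possible for some $\la<0$ with $d\la^2<1$ form an interval with right endpoint $d_c$.

The existence of $d_c$ is an instance of a general phenomenon. Let $\dinf(q,t)$ be the degree above which detection is possible, and below which it is impossible, when $\la=-t$.

\begin{thm}\label{thm:mono}
For every $q\geq3$, the critical signal-to-noise ratio $\eta_q(t):=t^2\dinf(q,t)$ is nonincreasing in $t\in(0,\frac1{q-1})$.
\end{thm}

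The block model is contiguous to the Erd\H{o}s--R\'enyi graph below its detection threshold, and not above it \cite[Theorem 1.1]{MSS2}; see also~\cite{CEJKK}. This gives the following consequence.

\begin{cor}
Let $q=4$ and $d\geq9$. The block model is mutually contiguous to the Erd\H{o}s--R\'enyi graph of average degree $d$ for every $\la\in(-d^{-1/2},0)$ if and only if $d\geq d_c$.
\end{cor}

\subsection{Main result for the broadcast model}

In the broadcast model on a rooted tree, the root has a uniform color, and a child of a vertex of color $i$ has color $j$ with probability $\frac{1-\la}q+\la\one\{i=j\}$. There is \emph{nonreconstruction} if the posterior law of the root color, given the tree and the colors at depth $n$, tends to the uniform law. The next theorem makes the degree in \cite[Theorem 1.12]{MSS} explicit for Poisson trees, in the case not covered by~\cite{O3,O4}.

\begin{thm}\label{thm:tree}
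Let $q=4$, $d\geq\frac{225}4$ and $-d^{-1/2}\leq\la\leq0$. Then there is almost surely nonreconstruction on the Galton--Watson tree with offspring distribution $\mathsf{Poi}(d)$.
\end{thm}

\emph{Open Problems.} We do not prove that $d_c=d^\star$. By Theorem~\ref{thm:mono}, this is equivalent to tightness of the KS bound at the single value $\la=-1/\sqrt{d^\star}$. We also do not decide detection at the point $d=d_c$, $d\la^2=1$, or whether Theorem~\ref{thm:mono} has an analogue for reconstruction on trees.

\section{Proof overview}

\subsection{The Bethe functional}

Throughout, $\la=-t$ with $0<t<\frac1{q-1}$. Operations on vectors in $\R^q$ are coordinatewise, and $\av{u}$ is the average of the coordinates of $u$. We encode a posterior $p$ on $[q]$ by $u=qp-1$, a point of
\[
\Delta=\{u\in\R^q:\av u=0,\ u\geq-1\}.
\]
A finite measure $\mu$ on $\Delta$ is \emph{centered} if $\int u\,d\mu=0$. Given such a measure, let $(u^{(k)})_k$ be a Poisson process whose intensity is $d$ times $\mu$, and put
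\[
Z=\Big\langle\prod_k(1-tu^{(k)})\Big\rangle,\qquad 1+U=\frac1Z\prod_k(1-tu^{(k)}).
\]
Define $\BP(\mu)$ by $\int f\,d\BP(\mu)=\E[Zf(U)]$. It is a centered \emph{probability} measure, whatever the mass of $\mu$. When $\mu$ is a probability measure, Bayes' rule shows that $\BP(\mu)$ is the law of the posterior at a vertex with $\mathsf{Poi}(d)$ children whose posteriors have law $\mu$.

Let $\psi(x)=(1+x)\log(1+x)-x$, and define
\begin{equation}\label{eq:K}
K_{d,t}(\mu,\nu)=d\iint\psi(-t\av{uu'})\,\mu(du)\,\nu(du')
=d\sum_{k\geq2}\frac{t^k}{k(k-1)}\iint\av{uu'}^k\,\mu(du)\,\nu(du').
\end{equation}
Each term is positive semidefinite on signed measures, since $\iint\av{uu'}^k\,d\mu\,d\mu=q^{-k}\|\int u^{\otimes k}d\mu\|^2$. The \emph{Bethe functional} is
\[
\BB_{d,t}(\mu)=\Phi_{d,t}(\mu)-\tfrac12K_{d,t}(\mu,\mu),\qquad\text{where}\quad\Phi_{d,t}(\mu)=\E[Z\log Z].
\]
It is jointly continuous in $(d,t,\mu)$, for the weak topology on measures of bounded mass, and $\BB_{d,t}(\delta_0)=0$. Let $\BB^*(d,t)$ be its supremum over centered probability measures.

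We use the following results, in which $W(i,j)=1-t(q\one\{i=j\}-1)$.

\begin{thm}[{\cite[Theorems 1.3 and 2.2]{CKPZ}}]\label{thm:ckpz}
Let $q\geq3$.
\begin{itemize}
\item[(i)] $\dinf(q,t)=\inf\{d>0:\BB^*(d,t)>0\}$.
\item[(ii)] Given a uniform $\sigma\in[q]^n$, draw $\mathsf{Poi}(dn/2)$ independent pairs $(x,y)\in[n]^2$ with probabilities proportional to $W(\sigma_x,\sigma_y)$. The mutual information between $\sigma$ and these pairs is $n\big(\frac d2\iota-\BB^*(d,t)\big)+o(n)$, where $\iota=q^{-2}\sum_{i,j}\psi(W(i,j)-1)$.
\end{itemize}
\end{thm}

In the notation of~\cite{CKPZ}, $t=\frac c{q-c}$ and $\BB^*(d,t)=\BB_{\mathrm{Potts}}(q,d,c)-\log q-\frac d2\log(1-\frac cq)$.

\subsection{The main steps}

To compare two models with the same value of $dt^2$, we shrink the posteriors and increase the mass of $\mu$ so that $\Phi$ is unchanged. This lowers $K$, but the new measure has mass larger than one. In Section~\ref{sec:mono} we show that allowing extra mass does not change the supremum, and obtain the following.

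\begin{prop}\label{prop:compare}
If $t<t'<\frac1{q-1}$ and $dt^2=d't'^2$, then $\BB_{d,t}(\mu)<\BB^*(d',t')$ for every centered probability measure $\mu\neq\delta_0$.
\end{prop}

The strict inequality lets us reach the KS bound itself, by means of the next statement.

\begin{prop}\label{prop:critical}
Let $q\geq3$. If $\BB_{d,t}(\mu)<0$ for every centered probability measure $\mu\neq\delta_0$, then detection is impossible with parameters $(d,-t)$.
\end{prop}

The lower bound on $d_c$ comes from a test measure near $\delta_0$, constructed in Section~\ref{sec:expand}. Put $t^\star=1/\sqrt{d^\star}=\frac{18-\sqrt{226}}{14}$.

\begin{prop}\label{prop:expand}
If $q=4$ and $t^\star<t<\frac13$, then $\BB^*(d,t)>0$ for some $d<t^{-2}$.
\end{prop}

Theorem~\ref{thm:tree} is proved in Section~\ref{sec:tree}. In~\cite{Sly,MSS} the recursion $\BP$ is compared with a Gaussian channel through a central limit theorem. We interpolate between the two instead, and bound the derivative by a multiple of a third moment of the fixed point. The resulting estimate applies to small and large fixed points alike.

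\begin{proof}[Proof of Theorem~\ref{thm:mono}]
By Theorem~\ref{thm:ckpz}(i), $\eta_q(t)=\inf\{\eta:\BB^*(\eta/t^2,t)>0\}$. By Proposition~\ref{prop:compare}, $\BB^*(\eta/t^2,t)$ is nondecreasing in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\{t\in(0,\frac13):\eta_4(t)<1\}$ consists of those $t$ for which $\BB_{d,t}(\mu)>0$ for some $d<t^{-2}$ and some centered probability measure $\mu$. It is open by continuity, so by Theorem~\ref{thm:mono} it has the form $(t_c,\frac13)$. Proposition~\ref{prop:expand} gives $t_c\leq t^\star$. Nonreconstruction on the $\mathsf{Poi}(d)$ tree implies that detection is impossible for the same $(d,\la)$ \cite[Theorem 2.1]{MSS}, so Theorem~\ref{thm:tree} gives $t_c\geq\frac2{15}$. Hence $d_c:=t_c^{-2}$ lies in $[d^\star,\frac{225}4]$.

If $d\geq d_c$ and $dt^2<1$, then $t<t_c$, and so $d<t^{-2}\leq\dinf(4,t)$. Next suppose that $d>d_c$ and $dt^2=1$. Since $\BB^*(\cdot,t_c)$ vanishes below $d_c$, continuity of $\BB_{d,t_c}(\mu)$ in $d$ gives $\BB^*(d_c,t_c)=0$. As $t<t_c$, Propositions~\ref{prop:compare} and~\ref{prop:critical} show that detection is impossible. This proves (a).

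For (b), choose $t_1\in(t_c,d^{-1/2})$ and let $1-\eps(d)=\max\{\eta_4(t_1),dt_1^2\}$. If $dt^2>1-\eps(d)$, then $t>t_1$ and $dt^2>\eta_4(t_1)\geq\eta_4(t)$.
\end{proof}

\section{Comparing block models of different degrees}\label{sec:mono}

We omit the subscripts $d,t$ when they are fixed. Let $\mu_\theta=(1-\theta)\mu_0+\theta\mu_1$, where $\mu_0,\mu_1$ are finite and centered. The $\theta$-derivative of the mean of a functional of the Poisson process is the mean effect of adding one point $u'$, integrated against $d$ times $\mu_1-\mu_0$. Adding $u'$ multiplies $Z$ by $1-t\av{Uu'}$, and therefore changes $Z\log Z$ by
\[
Z\psi(-t\av{Uu'})-t\av{Uu'}(Z+Z\log Z).
\]
The second term integrates to zero, so
\begin{equation}\label{eq:dPhi}
\frac{d}{d\theta}\Phi(\mu_\theta)=K\big(\BP(\mu_\theta),\mu_1-\mu_0\big).
\end{equation}

The next lemma removes the constraint on the mass. The link between maximizers and fixed points of $\BP$ is familiar from~\cite{CKPZ}, and finite measures appear as parameters for $q=2$ in~\cite{DM}.

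\begin{lemma}\label{lem:mass}
Every finite centered measure $\mu$ on $\Delta$ satisfies $\BB_{d,t}(\mu)\leq\BB^*(d,t)$.
\end{lemma}

\begin{proof}
Fix $H\geq1$. The centered measures of mass at most $H$ form a compact convex set. Let $\mu$ maximize $\BB$ on it. The probability measure $\nu=\BP(\mu)$ belongs to this set, so by \eqref{eq:dPhi},
\[
0\geq\frac d{d\theta}\BB\big(\mu+\theta(\nu-\mu)\big)\Big|_{\theta=0}=K(\nu-\mu,\nu-\mu).
\]
By \eqref{eq:K}, the moments of $\mu$ and $\nu$ agree in every order $k\geq2$. They agree in order one by centering. By the Stone--Weierstrass theorem, $\mu$ and $\nu$ can differ only by an atom at $0$. Such an atom affects neither $\Phi$ nor $K$, so $\BB(\mu)=\BB(\nu)\leq\BB^*(d,t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Let $\mu'$ be $d/d'$ times the image of $\mu$ under $u\mapsto(t/t')u$. This is a finite centered measure on $\Delta$. The points $t'u^{(k)}$ for $(d',\mu')$ have the same law as the points $tu^{(k)}$ for $(d,\mu)$. Hence $\Phi_{d',t'}(\mu')=\Phi_{d,t}(\mu)$. Since $d/d'=(t'/t)^2$, \eqref{eq:K} gives
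\[
\BB_{d',t'}(\mu')-\BB_{d,t}(\mu)=\frac d2\sum_{k\geq3}\frac{t^k}{k(k-1)}\Big(1-\big(\tfrac t{t'}\big)^{k-2}\Big)\iint\av{uu'}^k\,d\mu\,d\mu.
\]
Every term is nonnegative, and the term $k=4$ is positive because $\mu\neq\delta_0$. Now apply Lemma~\ref{lem:mass} to $\mu'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
Let $\mu_\eps$ attain $\BB^*(d+\eps,t)$. Any weak limit point $\mu$ as $\eps\downarrow0$ has $\BB_{d,t}(\mu)\geq0$, so $\mu_\eps\to\delta_0$. Using $\BB_{d,t}(\mu_\eps)\leq0$ and then \eqref{eq:dPhi},
\begin{equation}\label{eq:flat}
\BB^*(d+\eps,t)\leq\Phi_{d+\eps,t}(\mu_\eps)-\Phi_{d,t}(\mu_\eps)\leq\eps\int\max_{u\in\Delta}\psi(-t\av{uu'})\,\mu_\eps(du')=o(\eps).
\end{equation}

Let $\xi_1,\xi_2,\dots$ be pairs drawn as in Theorem~\ref{thm:ckpz}(ii). For independent uniform vertices $x,y$, put
\[
\Gamma_k=q\,\P(\sigma_x=\sigma_y\mid x,y,\xi_1,\dots,\xi_k)-1.
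\]
Given $\sigma$, a pair has density $W(\sigma_x,\sigma_y)/\overline W$ with respect to the uniform law, where $\overline W=n^{-2}\sum_{x,y}W(\sigma_x,\sigma_y)$. Here $W$ is bounded away from $0$ and $\E|\overline W-1|=O(1/n)$. Thus, uniformly in $k$,
\[
I(\sigma;\xi_{k+1}\mid\xi_1,\dots,\xi_k)=H(\xi_{k+1}\mid\xi_1,\dots,\xi_k)-H(\xi_{k+1}\mid\sigma)=\iota-\E\psi(-t\Gamma_k)+o(1),
\]
where $H$ denotes entropy. These increments are nonincreasing in $k$ by exchangeability. They are also bounded, so the Poisson number in Theorem~\ref{thm:ckpz}(ii) may be replaced by its mean. Let $k_j=\lfloor(d+j\eps)n/2\rfloor$. Summing the increments from $k_1$ to $k_2$ gives
\[
\limsup_{n\to\infty}\E\psi(-t\Gamma_{k_1})\leq\frac2\eps\big(\BB^*(d+2\eps,t)-\BB^*(d+\eps,t)\big).
\]
By \eqref{eq:flat}, $\limsup_n\E|\Gamma_{k_1}|$ tends to $0$ with $\eps$.

Form a simple graph $G'$ from the first $\mathsf{Poi}(dn/2)$ pairs. With high probability it uses at most $k_1$ of them. Replacing the mean $dn/2$ by $dn\overline W/2$ costs $o(1)$ in total variation. It makes the edges independent given $\sigma$, with probabilities $1-\exp(-dW(\sigma_x,\sigma_y)/n)$. The squared Hellinger distance to the block model is then $O(n^{-3})$ per pair of vertices. So $(\sigma,G')$ and $(\sigma,G)$ are at total variation distance $o(1)$.

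By Jensen's inequality and letting $\eps\downarrow0$, the quantities $\Gamma_{xy}=q\P(\sigma_x=\sigma_y\mid G)-1$ satisfy $\sum_{x,y}\E|\Gamma_{xy}|=o(n^2)$. As in \cite[Corollary 1.6]{MSS}, this rules out detection: every color class $S$ of an estimator has
\[
\E\sum_{i=1}^q\Big(|S\cap\sigma^{-1}(i)|-\frac{|S|}q\Big)^2=\frac1q\E\sum_{x,y\in S}\Gamma_{xy}=o(n^2).\qedhere
\]
\end{proof}

\section{Expansion of the Bethe functional}\label{sec:expand}

From now on $q=4$ and $d=t^{-2}$.

\subsection{Basic identities}

Attach to the four colors the vectors
\[
v_1=(1,1,1),\quad v_2=(1,-1,-1),\quad v_3=(-1,1,-1),\quad v_4=(-1,-1,1).
\]
We identify $u\in\Delta$ with the posterior mean $m=(x,y,z)$ of $v_\sigma$. Then $u_i=m\cdot v_i$ and $\av{uu'}=m\cdot m'$. Permutations of the colors permute $x,y,z$ and change an even number of signs. As in~\cite{O4}, we use the invariants
\[
A=x^2+y^2+z^2,\qquad B=xyz,\qquad C=x^2y^2+y^2z^2+z^2x^2.
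\]
We have $\av{u^2}=A$, $\av{u^3}=6B$, $\av{u^4}=A^2+4C$ and $\av{u^5}=20AB$. The posterior covariance of $v_\sigma$ is
\[
\Sigma=I+M-mm^{\mathsf T},\qquad\text{where}\quad M=\nabla^2B=\begin{pmatrix}0&z&y\\ z&0&x\\ y&x&0\end{pmatrix}.
\]
Writing $\per$ for the permanent, direct expansion gives
\begin{equation}\label{eq:poly}
\begin{aligned}
\tr\Sigma^2&=3-12B+A^2,\\
\tfrac12\tr(\Sigma M\Sigma)&=2A-3B-4C+3AB,\\
\tfrac12\tr(M\Sigma M\Sigma)&=A+6B+A^2-4C-8AB+18B^2,\\
\per\Sigma&=1-4B-A^2+2C+4AB-6B^2.
\end{aligned}
\end{equation}

Let $\mu$ be a probability measure on $\Delta$ that is \emph{symmetric}, that is, invariant under permutations of the colors. A monomial has mean zero under $\mu$ unless its three exponents have the same parity. So the moments up to order four are determined by
\[
a=\int x^2d\mu,\qquad b=\int xyz\,d\mu,\qquad c=\int x^2y^2d\mu,\qquad\kappa=\int x^4d\mu.
\]
Note that $b\leq a$ and $c\leq\kappa$. Let $\E'$ denote expectation over $m'\sim\mu$, and for fixed $m$ put
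\[
\rho=m\cdot m',\qquad N=1-t\rho,\qquad w=\Sigma m'.
\]
Adding the point $m'$ to the Poisson process multiplies $Z$ by $N$ and moves the posterior from $m$ to $m-tw/N$. Hence $\theta\mapsto\BP(\theta\mu)$ evolves with the generator
\[
\LL f(m)=t^{-2}\,\E'\big[Nf(m-tw/N)-f(m)\big].
\]
Since $\E'N=1$ and $\E'w=0$, the constant and linear Taylor terms drop out. In particular,
\[
\LL A=\E'\frac{|w|^2}N,\qquad\LL B=\E'\Big[\frac{w^{\mathsf T}Mw}{2N}-\frac{tB(w)}{N^2}\Big].
\]
We substitute $N^{-1}=1+t\rho+t^2\rho^2/N$ and $N^{-2}=1+2t\rho+t^2\rho^2(2+N^{-1})/N$. Using $\E'[m'm'^{\mathsf T}]=aI$, $\E'[\rho\,m'm'^{\mathsf T}]=bM$ and $\E'B(w)=b\per\Sigma$, we obtain
\begin{equation}\label{eq:LAB}
\begin{aligned}
\LL A&=a\tr\Sigma^2+tb\tr(\Sigma M\Sigma)+t^2R_A,\\
\LL B&=\tfrac a2\tr(\Sigma M\Sigma)+tb\big(\tfrac12\tr(M\Sigma M\Sigma)-\per\Sigma\big)+t^2R_B,
\end{aligned}
\end{equation}
where
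\begin{equation}\label{eq:rem}
R_A=\E'\frac{\rho^2|w|^2}N,\qquad
R_B=\E'\Big[\frac{\rho^2}N\Big(\tfrac12w^{\mathsf T}Mw-t(2+N^{-1})B(w)\Big)\Big]-2\E'[\rho B(w)].
\end{equation}

\subsection{Proof of Proposition~\ref{prop:expand}}

The moments of our test measure are the ones suggested by the expansions in~\cite{RSZ,MSS}. Let $\gamma=(1-t^2)^{-1}$ and $\ell=\sqrt{3\gamma\eps}$, with $\eps$ small. Give mass $\frac{1\pm\omega}{72\gamma}$ to each point $\pm\ell v_i$. Give mass $\frac1{9\gamma}$ to each of the six points $\pm\ell e_j$, where $e_1,e_2,e_3$ is the standard basis. Put the remaining mass $1-\frac7{9\gamma}$ at $0$. For a suitable $\omega=O(\sqrt\eps)$, this symmetric probability measure $\mu$ has
\begin{equation}\label{eq:test}
a=\eps,\qquad b=\frac{3\eps^2}{1+t},\qquad\kappa=3c=\frac{3\eps^2}{1-t^2}.
\end{equation}

Let $a_\theta,b_\theta,c_\theta,\kappa_\theta$ be the moments of $\BP(\theta\mu)$ for $\theta\in[0,1]$. Each of the $\mathsf{Poi}(\theta d)$ children moves the posterior by $O(\sqrt\eps)$, so $\int|m|^kd\BP(\theta\mu)=O(\eps^{k/2})$. By \eqref{eq:poly} and \eqref{eq:LAB},
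\begin{equation}\label{eq:LAsmall}
\LL A=3\eps-\eps(12B-A^2)+\big(4tb+t^2(\kappa+2c)\big)A+O(\eps^2|m|^3).
\end{equation}
In particular $a_\theta=\eps\theta+O(\eps^{5/2})$. Up to errors $O(\eps|m|^3+\eps^2|m|)$, Taylor expansion also gives
\[
\LL B=2\eps A-tb,\qquad\LL(x^2y^2)=\eps(x^2+y^2)+t^2c,\qquad\LL(x^4)=6\eps x^2+t^2\kappa.
\]
Integrating in $\theta$, we find that up to errors $O(\eps^{5/2})$,
\[
b_\theta=3\eps^2\theta^2-tb\theta,\qquad c_\theta=\eps^2\theta^2+t^2c\theta,\qquad\kappa_\theta=3\eps^2\theta^2+t^2\kappa\theta.
\]
Inserting these into \eqref{eq:LAsmall} yields
\[
a_\theta=\eps\theta-\tfrac73\eps^3\theta^3+\big(4tb+t^2(\kappa+2c)\big)\eps\theta^2+O(\eps^{7/2}).
\]
By \eqref{eq:K},
\[
K(\BP(\theta\mu),\mu)=\tfrac32aa_\theta+tbb_\theta+t^2\big(\tfrac14\kappa\kappa_\theta+\tfrac32cc_\theta\big)+O(\eps^5),
\]
and $K(\mu,\mu)$ is given by the same formula without the subscripts $\theta$. Since $\Phi(\mu)=\int_0^1K(\BP(\theta\mu),\mu)\,d\theta$ by \eqref{eq:dPhi},
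\begin{align*}
\BB(\mu)&=-\tfrac78\eps^4+3t\eps^2b-\tfrac{t(1+t)}2b^2+t^2\eps^2\big(\tfrac34\kappa+\tfrac32c\big)-t^2(1-t^2)\big(\tfrac18\kappa^2+\tfrac34c^2\big)+O(\eps^{9/2})\\
&=\frac{36t-14t^2-7}{8(1-t^2)}\,\eps^4+O(\eps^{9/2}),
\end{align*}
where the second line uses \eqref{eq:test}. The coefficient of $\eps^4$ is positive for $t^\star<t<\frac13$. Fix $\eps$ with $\BB_{t^{-2},t}(\mu)>0$. By continuity, $\BB_{d,t}(\mu)>0$ for $d$ slightly smaller than $t^{-2}$. \qed

\section{Gaussian interpolation for the broadcast model}\label{sec:tree}

We now prove Theorem~\ref{thm:tree}. Nonreconstruction at $\la$ implies nonreconstruction at $\theta\la$ for $\theta\in[0,1]$ \cite[Lemma 3.1]{MSS}. So we may assume that $d=t^{-2}$ and $t\leq\frac2{15}$. The posteriors of the root given depth $n$ form a backward martingale. Their laws therefore converge to a symmetric probability measure $\mu$ with $\BP(\mu)=\mu$, and we must show that $\mu=\delta_0$. We keep the notation of Section~\ref{sec:expand} for this $\mu$.

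The first step controls the fourth moments by the third. It uses the additivity of the symmetrized relative entropy, which Formentin and K\"ulske~\cite{FK} applied to reconstruction.

\begin{lemma}\label{lem:fourth}
The fixed point satisfies $t(\kappa+2c)\leq0.484\,b$.
\end{lemma}

\begin{proof}
Let $X=\prod_k(1-tu^{(k)})$, so that $ZU=X-\av X$ and $\E X=1$. Since $\av U=0$, the Mecke formula gives
\[
\int\av{u\log(1+u)}\,d\mu=\E\sum_k\big\langle(X-\av X)\log(1-tu^{(k)})\big\rangle=t^{-2}\int\av{-tu\log(1-tu)}\,d\mu<\infty.
\]
On both sides use $u\log(1+u)=u^2-\frac12u^3+\int_0^1\frac{\omega^2u^4}{1+\omega u}d\omega$. With $\zeta(\omega)=\int\av{u^4/(1+\omega u)}\,d\mu$, this gives
\[
3(1+t)b=\int_0^1\omega^2\big(\zeta(\omega)-t^2\zeta(-t\omega)\big)\,d\omega.
\]
As $\av{1+\omega u}=1$, the Cauchy--Schwarz inequality gives $\zeta(\omega)\geq\int A^2d\mu=3(\kappa+2c)$. Also $\int\av{u^4}d\mu=3\kappa+18c\leq7(\kappa+2c)$, and $(1-t\omega u)^{-1}\leq(1-\frac25\omega)^{-1}\leq1+\frac23\omega$. Hence $3(1+t)b\geq(1-\frac72t^2)(\kappa+2c)$, and the claim follows from $t\leq\frac2{15}$.
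\end{proof}

The \emph{Gaussian channel} of strength $s$ reveals $sv_\sigma$ plus an independent $\mathsf N(0,sI_3)$ vector. By the usual filtering equation, its posterior mean is a diffusion in $s$ with generator $\GG f=\frac12\tr(\Sigma\,\nabla^2f\,\Sigma)$. We compare $\mu$ with the channel of strength
\[
s=a+tb.
\]
By \eqref{eq:poly} and \eqref{eq:LAB},
\begin{equation}\label{eq:diff}
(\LL-s\GG)A=tb\,(F_A-3)+t^2R_A,\qquad(\LL-s\GG)B=tb\,F_B+t^2R_B,
\end{equation}
where
\[
F_A=4A-A^2+6B(1+A)-8C,\qquad F_B=-1-A+2A^2+B(13-15A)+24B^2-2C.
\]
The next two lemmas are proved in Appendices~\ref{app:point} and~\ref{app:gauss}.

\begin{lemma}\label{lem:point}
For $t\leq\frac2{15}$, the following bounds hold on $\Delta$.
\begin{itemize}
\item[(a)] $F_A\leq\min\{\frac{29}7A-A^2,\ 3.27\}$.
\item[(b)] $F_B\leq A-1$.
\item[(c)] $R_A\leq(\kappa+2c)\min\{1.75A,\ 2.15\}$.
\item[(d)] $R_B\leq(\kappa+2c)(1.505A+0.36)$.
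\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:gauss}
Let $g$ and $\beta$ be the means of $x^2$ and $xyz$ for the Gaussian channel of strength $s>0$. If $s-g\leq0.205\,g$, then $g\leq0.55$ and $3(s-g)\geq1.9\,g\beta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Suppose that $\mu\neq\delta_0$. Then $b>0$ by Lemma~\ref{lem:fourth}. Combining \eqref{eq:diff} with Lemmas~\ref{lem:fourth} and~\ref{lem:point},
\begin{equation}\label{eq:two}
(\LL-s\GG)A\leq tb\big(\min\{4.99A-A^2,\ 4.32\}-3\big),\qquad(\LL-s\GG)B\leq tb\,(1.73A-0.825).
\end{equation}
Let $\nu_\theta$ be the law of the posterior given two conditionally independent observations: a Gaussian channel of strength $(1-\theta)s$, and $\mathsf{Poi}(\theta d)$ children whose posteriors have law $\mu$. The posterior does not depend on the order of the observations, so each can be differentiated as if it came last. Thus, for polynomials $f$,
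\[
\frac d{d\theta}\int f\,d\nu_\theta=\int(\LL-s\GG)f\,d\nu_\theta.
\]
Here $\nu_0$ comes from the Gaussian channel of strength $s$, and $\nu_1=\BP(\mu)=\mu$. Put $Y=\int_0^1\!\int A\,d\nu_\theta\,d\theta$. Integrating \eqref{eq:two} and applying Jensen's inequality, we get
\begin{align}
3(s-g)&\leq tb\min\{Y(4.99-Y),\ 4.32\},\label{eq:i1}\\
\beta&\geq b-tb\,(1.73Y-0.825)\geq tb\,(8.325-1.73Y),\label{eq:i2}\\
Y&\leq3g+0.66\,tb.\label{eq:i3}
\end{align}

Since $b\leq a$, we have $tb\leq\frac2{17}s$. Also $s\leq g+1.44\,tb$ by \eqref{eq:i1}. Therefore $tb\leq0.142\,g$ and $s-g\leq0.205\,g$. So Lemma~\ref{lem:gauss} applies, and \eqref{eq:i3} gives
\[
Y\leq3.1\,g\leq1.705.
\]
On the other hand, \eqref{eq:i2}, Lemma~\ref{lem:gauss} and \eqref{eq:i1} give
\[
1.9\,g\,tb\,(8.325-1.73Y)\leq3(s-g)\leq3.1\,g\,tb\,(4.99-Y).
\]
Dividing by $g\,tb$ yields $0.187\,Y\geq0.3485$. Hence $Y>1.8$, a contradiction.
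\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:point}}\label{app:point}

Let $r=\sqrt{A/3}\in[0,1]$ and $L_i=1+u_i\geq0$. We use the inequalities
\begin{equation}\label{eq:facts}
|B|\leq r^3,\qquad C\geq3r|B|,\qquad B\geq\tfrac12(A-1),\qquad4C\leq(A-1)^2+8B.
\end{equation}
The first is AM--GM, and the second is $C^2\geq3AB^2$. The last two say that the third and fourth elementary symmetric functions of the $L_i$ are nonnegative. If $B<0$, then $|x|+|y|+|z|\leq1$. So $B\geq-\frac1{27}$ and $B\geq-\frac A9$ on all of $\Delta$.

We also have $\Sigma v_i=L_i(v_i-m)$. Finally, $\Sigma_{12}\pm\Sigma_{13}=(1\mp x)(z\pm y)$ and $|z\pm y|\leq1\pm x$, so
\begin{equation}\label{eq:row}
|\Sigma_{12}|+|\Sigma_{13}|\leq\Sigma_{11}=1-x^2.
\end{equation}

\paragraph{Part (a).} If $B\leq0$, then $F_A\leq4A-A^2$. If $B\geq0$, then $C\geq3rB$ gives
\[
F_A\leq4A-A^2+6B(1-r)(1-3r).
\]
Since $6B\leq2rA$ and $r(1-r)(1-3r)\leq\frac1{14}$ on $[0,1]$, the first bound follows. It implies the second when $A\leq1$. When $A\geq1$, inserting $B\geq\frac12(A-1)$ gives $F_A\leq3+6(3r^2-1)(1-r)^2\leq3.27$.

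\paragraph{Part (b).} We must show that $2A(A-1)+B(13-15A)+24B^2-2C\leq0$. Fix $A$.

If $B\leq0$, then $A\leq1$, and we drop $-2C$. What remains is convex in $B$. It equals $2A(A-1)\leq0$ at $B=0$, and $\frac12(A^2-1)\leq0$ at $B=\frac12(A-1)$.

If $B\geq0$, replace $-2C$ by $-6rB$. By convexity it suffices to check the two ends of the range $\max\{0,\frac12(A-1)\}\leq B\leq r^3$. At the left end the value is $2A(A-1)\leq0$ if $A\leq1$, and $\frac12(A-1)(1-6r+3r^2)\leq0$ if $A\geq1$. At the right end it is
\[
-r^2(6-13r-12r^2+45r^3-24r^4)=-\tfrac{r^2}3\big[(3-5r)^2(2+2r-3r^2)+2r+r(1-r)^2(1+3r)\big]\leq0.
\]

\paragraph{Part (c).} For any quartic form $P$, comparing monomials shows that
\begin{equation}\label{eq:quartic}
\E'P(m')=\frac c4\sum_{i=1}^4P(v_i)+(\kappa-c)\sum_{j=1}^3P(e_j).
\end{equation}
Since $\rho\leq3r$, we have $N\geq1-0.4r$. Hence $(1-0.4r)R_A\leq cV+(\kappa-c)V'$, where
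\begin{align*}
V&=\av{u^2(1+u)^2(3+A-2u)}=3A+A^3+B(24-28A)+4C(A-1),\\
V'&=\sum_jm_j^2|\Sigma e_j|^2=A(1+A-4B)-(3-A)(x^4+y^4+z^4).
\end{align*}
As $3c+(\kappa-c)=\kappa+2c$, it suffices to bound both $V/3$ and $V'$ by $(1-0.4r)\min\{1.75A,2.15\}$.

By \eqref{eq:row}, $V'\leq\sum_j2m_j^2(1-m_j^2)^2\leq\frac89$. From $x^4+y^4+z^4\geq A^2/3$ we also get $V'\leq A(1+\frac4{27}+\frac{A^2}3)$. Using the first bound for $A\geq\frac23$ and the second for $A\leq\frac23$ gives $V'\leq\min\{\frac43A,\frac89\}$. This suffices, because $1-0.4r\geq0.768$ for $A\leq1$ and $1-0.4r\geq0.6$ always.

Next consider $V$ for $A\leq1$. If $B\leq0$, then $|B|\leq\frac12(1-A)$ gives
\[
V\leq3A+A^3+(1-A)(14A-12)_+\leq4A.
\]
If $B\geq0$, replacing $C$ by $3rB$ gives an upper bound that is affine in $B\in[0,r^3]$. In both cases,
\[
V/A\leq\max\{4,\ 3+8r-4r^2-28r^3+21r^4\}.
\]
We need this to be at most $5.25(1-0.4r)$, which is clear for the first entry. For the second, the difference $2.25-10.1r+4r^2+28r^3-21r^4$ is convex on $[0,0.58]$. At $r=0.36$ it exceeds $0.08$ and has slope in $(-0.26,0)$, so it is positive on that interval.

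For $A=1+\alpha$ with $\alpha\in[0,2]$, the last two inequalities in \eqref{eq:facts} give
\[
V\leq3A+A^3+\alpha^3+B(16-20A)\leq4+4\alpha-7\alpha^2+2\alpha^3.
\]
Moreover $r\leq(2+\alpha)/\sqrt{12}$, so $1-0.4r\geq0.768-0.116\alpha$. It remains to check that
\[
0.032-0.577\alpha+6.391\alpha^2-2\alpha^3\qquad\text{and}\qquad0.9536-4.7482\alpha+7\alpha^2-2\alpha^3
\]
are positive on $[0,2]$. Both are positive at the endpoints. Their local minima, near $\alpha=0.046$ and $\alpha=0.412$, exceed $0.01$ and $0.04$ respectively.

\paragraph{Part (d).} We bound the three terms of $R_B$ in \eqref{eq:rem}. The matrix $M$ is traceless and $\tr M^2=2A$, so $\frac12w^{\mathsf T}Mw\leq r|w|^2$.

With $p_i=L_i/4$, we have $w\cdot v_i=4p_i\sum_{j\neq i}p_j(u'_i-u'_j)\geq-16p_i(1-p_i)\geq-4$. Hence $w/4\in\Delta$, which gives $-B(w)\leq\frac49|w|^2$. Also $\frac49t(2+N^{-1})\leq0.22$. By (c), the first expectation in $R_B$ is therefore at most
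\[
(r+0.22)R_A\leq(\kappa+2c)\big(r\sqrt{1.75A\cdot2.15}+0.385A\big)\leq1.505(\kappa+2c)A.
\]

To the last term we apply \eqref{eq:quartic}. We have
\[
B(\Sigma v_1)=\tfrac18L_1^3(L_2+L_3)(L_2+L_4)(L_3+L_4),
\]
and similarly for the other colors. If $L_1\geq L_2$, then $L_1(L_2+L_j)\geq L_2(L_1+L_j)$ for $j=3,4$, so $B(\Sigma v_1)\geq B(\Sigma v_2)$. Thus the numbers $B(\Sigma v_i)$ are ordered like the $u_i$, and Chebyshev's sum inequality gives $\sum_iu_iB(\Sigma v_i)\geq0$. By \eqref{eq:row}, $|xB(\Sigma e_1)|\leq\frac14|x|(1-x^2)^3\leq0.06$, and likewise for $e_2$ and $e_3$. Hence $-2\E'[\rho B(w)]\leq0.36(\kappa-c)\leq0.36(\kappa+2c)$. \qed

\section{Proof of Lemma~\ref{lem:gauss}}\label{app:gauss}

The $v_i$ are the words of a single parity check code of length three. As is standard for such codes, we expand in the even moments of the binary channel.

\paragraph{Reduction to the binary channel.} Let $h_1,h_2,h_3$ be independent, each with density $e^{-s/2}\cosh h$ with respect to $\mathsf N(0,s)$. Put
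\[
\tau_j=\tanh h_j,\qquad\Pi=\tau_1\tau_2\tau_3,\qquad T_k=\E\tau_1^{2k},\qquad D_k=T_k-T_{k+1},\qquad T=T_1.
\]
The sequence $D_k$ is nonnegative and decreasing. The output of the Gaussian channel has density $1+\Pi$ with respect to the law of $(h_1,h_2,h_3)$. Its posterior satisfies
\[
1-x^2=\frac{(1-\tau_1^2)(1-\tau_2^2\tau_3^2)}{(1+\Pi)^2},\qquad L_2L_3L_4=\frac{\prod_j(1-\tau_j^2)(1-\tau_j)}{(1+\Pi)^3}.
\]
The means of these two quantities are $1-g$ and $1-3g+2\beta$. Averaging over the signs of the $\tau_j$ replaces $(1+\Pi)^{-1}$ by $\sum_k\Pi^{2k}$, and $(1+\Pi)^{-2}\prod_j(1-\tau_j)$ by $\sum_k(4k+1)\Pi^{2k}$. Thus
\[
1-g=\sum_{k\geq0}D_k^2(T_k+T_{k+1}),\qquad1-3g+2\beta=\sum_{k\geq0}(4k+1)D_k^3.
\]
It follows that $\beta=3T^2-2T^3+\sum_{k\geq1}\big[(2k-1)D_k^3-3D_k^2T_{k+1}\big]$.

Write $D_1=pT$, $\varphi=p^2(2-p)$ and $\chi=p^2(4p-3)$, and let
\[
g_0=T(1+T-T^2-T^2\varphi),\qquad\beta_0=T^2(3-2T+T\chi),\qquad S=\sum_{k\geq2}D_k^2(T_k+T_{k+1}).
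\]
Since $\sum_{k\geq2}(k-2)D_k^3=\sum_{2\leq j<k}D_k^3\leq\sum_{j\geq2}D_j^2T_{j+1}$, we obtain
\begin{equation}\label{eq:gb}
g=g_0-S,\qquad\beta\leq\beta_0+3\sum_{k\geq2}D_k^3\leq\beta_0+3S.
\end{equation}

\paragraph{Estimates for the binary channel.} The ratio $\varrho=D_1/D_0$ is the mean of $\tanh^2h$ under the density proportional to $e^{-h^2/2s}/\cosh h$. Under this density, integration by parts shows that $h\tanh h$ has mean $s(1-2\varrho)$, and that $h^2$ has mean $s-s^2(1-2\varrho)$. So $\varrho<\frac12$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\frac{\varrho}{(1-\varrho)(1-2\varrho)}\geq s.
\end{equation}
We also have the standard identity $dT/ds=\E(1-\tau_1^2)^2=(1-T)(1-\varrho)$.

In particular $s\geq T$, so \eqref{eq:cs} gives $\varrho\geq\frac T{1+3T}$. Therefore $\frac{ds}{dT}\geq\frac{1+3T}{(1-T)(1+2T)}\geq1+2T$, and $s\geq T+T^2$. The left side of \eqref{eq:cs} is increasing in $\varrho$, and at $\varrho=\frac T{1+2T}$ it equals $\frac{T(1+2T)}{1+T}\leq T+T^2$. Hence $\varrho\geq\frac T{1+2T}$ and $\frac{ds}{dT}\geq\frac{1+2T}{1-T^2}$. Together with $T_2\geq T^2$, this yields
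\begin{equation}\label{eq:binary}
s\geq T+T^2+\frac{T^3}3+\frac{T^4}2,\qquad\frac{1-T}{1+2T}\leq p\leq1-T.
\end{equation}

\paragraph{Conclusion.} By \eqref{eq:gb} and \eqref{eq:binary}, $g\leq\frac54T$ and $s-g\geq\frac43T^3$. The hypothesis $s-g\leq0.205g$ therefore forces $T\leq0.44$ and $g\leq0.55$.

As $\chi\geq-\frac14$, we have $3g-\beta_0\leq3T$. So \eqref{eq:gb} gives $g\beta\leq g_0\beta_0+(3g-\beta_0)S\leq g_0\beta_0+3TS$. Since $1.9T\leq1$,
\[
3(s-g)-1.9g\beta\geq3(s-g_0)-1.9g_0\beta_0\geq T^3F(T,p),
\]
where
\[
F(T,p)=4+\tfrac32T+3\varphi-1.9(1+T-T^2-T^2\varphi)(3-2T+T\chi).
\]
For $0\leq p\leq1-T$ we have $\varphi'(p)\geq p$, $\chi'(p)\leq6p(1-2T)$ and $0\leq g_0\leq\frac32T$. Hence
\[
\partial_pF\geq3\varphi'-1.9g_0\chi'\geq p\big(3-17.1\,T(1-2T)\big)\geq0.
\]
By \eqref{eq:binary} it is enough to consider $p=\frac{1-T}{1+2T}$, where
\begin{align*}
10(1+2T)^6F={}&13+43T-191T^2-640T^3+595T^4+4612T^5\\
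&+13214T^6+7363T^7+7657T^8-6422T^9.
\end{align*}
By AM--GM, $13+13214T^6\geq240T^2$ and $43T+4612T^5\geq890T^3$. Also $7657T^8\geq6422T^9$. So $F\geq0$, as required. \qed

\end{document}
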